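\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\size}{\mathit{size}}

\title{On Simple Top-$k$ String Retrieval in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a collection of string documents of total length $n$, stored on a disk
with block size $B$. A top-$k$ query gives a pattern $P$ of length $p$ and asks
for the $k$ documents most relevant to $P$, in any order. Shah, Sheng,
Thankachan and Vitter showed that $O(nh)$ words suffice to answer it in
$O(p/B+\log_B n+\log^{(h)}n+k/B)$ I/Os, for any $h\le\log^* n$. Their proof
combines two geometric range searching structures, a conversion from top-$k$ to
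threshold queries, and a recursion on $k$. We give a short proof that uses none
of these. Once the pattern is located, it needs only persistent B-trees and
linear-time selection. The idea is to carry a single page of each sorted list up
the suffix tree and to represent its other pages by pointers. Repeating the idea
also improves the known bounds: the $\log^*$ factor in the space of the
I/O-optimal index can be replaced by any fixed level of the inverse Ackermann
hierarchy.
\end{abstract}

\section{Introduction}

An inverted index finds the documents that contain a given word. When a query
may be any substring, as with phrases or biological sequences, the natural
replacement is a suffix tree. A suffix tree finds occurrences, however, and one
document may hold very many of them. Muthukrishnan~\cite{Muth02} showed how to
list the matching documents without visiting every occurrence. Hon, Shah and
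Vitter~\cite{HSV09} then showed how to report only the $k$ most relevant ones in
linear space and $O(p+k\log k)$ time, and Navarro and Nekrich~\cite{NN12}
lowered the time to $O(p+k)$.

These indexes first find the node of the suffix tree that corresponds to the
pattern, and then retrieve the answers from that node. On disk, the first phase
is handled by a string B-tree. The second is harder, because the answers must
arrive $\Omega(B)$ to a block although each stored item may be an answer at many
nodes. This paper gives an elementary solution to the second phase.

\subsection{Related Work and Our Results}

\begin{problem}[Top-$k$ document retrieval]
Let $\mathcal D$ be a set of documents of total length $n$. The score $w(P,d)$
of a document $d$ depends only on $d$ and on the set of positions at which $P$
occurs in $d$. Index $\mathcal D$ so that, given $P$ and $k$, we can report in
any order the $k$ highest scored documents containing $P$ (all of them, if there
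are fewer than $k$).
\end{problem}

The trade-off quoted in the abstract is the main theorem of Shah et
al.~\cite{SSTV12}; see also~\cite{SSTV13}. Their proof solves a threshold
version first, using three-dimensional dominance reporting~\cite{Afshani08},
three-sided reporting in rank space~\cite{LP12} and succinct
dictionaries~\cite{RRR07}. A sketch stored at sampled nodes converts $k$ into a
threshold. Small values of $k$ are then treated by building ``candidate trees''
from a four-way classification of the stored items, and applying the whole
construction to each such tree.

The journal version~\cite{SSTV23} gives $O(n\log^*(n/B))$ words with optimal
$O(p/B+\log_B n+k/B)$ I/Os, and linear space with an extra $O(\log^*(n/B))$
I/Os. These are the best bounds we know of. Similar trade-offs hold for
three-sided categorical range reporting~\cite{LW13} and categorical range
maxima~\cite{PTS14}. Our comparison of proofs is with~\cite{SSTV12}; from the
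later papers we quote only the bounds.

Our results are the following.
\begin{enumerate}
\item A short proof of the main theorem of~\cite{SSTV12}, for all $B$ and $h$
(Section~\ref{sec:em}). We group the queries by the subtree size of their node
instead of by $k$. One lemma then answers top-$k$ queries for all $k$ directly,
with no thresholds, candidate trees or geometric structures.
\item An improvement of both bounds of~\cite{SSTV23}, in which $\log^*$ is
replaced by any fixed level of the inverse Ackermann hierarchy
(Section~\ref{sec:beyond}). The first result does not depend on this one.
\end{enumerate}

Several ingredients are borrowed. Links come from~\cite{HSV09} and heavy paths
from~\cite{ST83}. Shah et al.~\cite{SSTV12} already classify nodes by size and
scan the smallest subtrees, and their RAM structure sweeps a path with a
persistent list. Our pages are essentially the leaves of a multiversion
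B-tree~\cite{BGOSW96}. Promoting a top block, and charging each block read to
the block above it, are ideas from external priority search trees~\cite{ASV99}.
Choosing blocks through one representative each appears in~\cite{Tao12}, in the
spirit of~\cite{FJ82}. The iteration in Section~\ref{sec:beyond} follows the
pattern of~\cite{AS87,Chazelle87}. What we add is the way these fit together in
Lemma~\ref{lem:few} and Section~\ref{sec:bands}.

\section{Preliminary: Links and Stabbing Queries}\label{sec:prelim}

A block holds $B$ words of $\Omega(\log n)$ bits, where $2\le B\le n$.
Logarithms are binary unless a base is shown, and $\log^{(h)}$ is the logarithm
iterated $h$ times. We use three standard tools.

\begin{description}
\item[Pattern search.] A string B-tree~\cite{FG99} takes $O(n)$ words and finds
the range of sorted suffixes that begin with $P$ in $O(p/B+\log_B n)$ I/Os.
Lowest common ancestors take $O(1)$ I/Os in linear space~\cite{HT84}.
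\item[Persistent B-trees.] A sequence of $U\ge1$ insertions and deletions on an
initially empty ordered set can be stored in $O(U+B)$ words so that every
version can be traversed as a B-tree~\cite{BGOSW96}. In particular, the $k$
largest elements of any version can be listed in $O(1+\log_B U+k/B)$ I/Os.
\item[Selection.] The $k$ largest of $m$ consecutively stored records can be
found in $O(1+m/B)$ I/Os, by running the algorithm of~\cite{BFPRT73} with scans.
\end{description}

Let GST be the compacted trie of the $n$ nonempty suffixes of the documents,
each ended by a symbol private to its document. Let $\size(u)$ be the number of
leaves in the subtree of $u$; this subtree has at most $2\size(u)$ nodes. The
\emph{locus} $u_P$ is the highest node whose string begins with $P$. Its leaves
are the occurrences of $P$. Pattern search finds $u_P$, or shows that $P$ does
not occur, in $O(p/B+\log_B n)$ I/Os.

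\begin{definition}
A \emph{link} in a rooted tree is a path that runs upward from a node, its
\emph{origin}, and carries a score and $O(1)$ words of data. It may consist of
one node. A node \emph{stabs} the links that contain it. A \emph{top-$k$
stabbing query} at $u$ asks for the $k$ highest scored links stabbed by $u$ (all
of them, if there are fewer). An index for these queries is \emph{fast} if it
uses $O(\log_B n+k/B)$ I/Os.
\end{definition}

Within each family of links we break ties once and for all, so scores are
distinct, and we may replace them by their ranks. Whether $u$ stabs a link can
be tested from $O(1)$ pre-order numbers and depths stored with the two. The
following reduction is from~\cite{HSV09}; we include its proof.

\begin{lemma}\label{lem:links}
There is a family of links in GST such that:
\begin{enumerate}
\item[(a)] $u_P$ stabs exactly one link for each document $d$ containing $P$,
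with data $d$ and score $w(P,d)$, and no other links;
\item[(b)] at most $2\size(u)$ links originate in the subtree of any node $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_d$ be the set of nodes whose subtree contains a leaf of $d$. Mark the
leaves of $d$ and the nodes with at least two children in $T_d$. From each
marked node, run a link upward until just before the next marked node, or
through the root if there is none. Every unmarked node of $T_d$ has exactly one
child in $T_d$. Hence these links partition $T_d$, and all nodes of one link
have the same leaves of $d$ below them. All patterns with locus on the link
therefore give $d$ the same score, which we assign to the link (any score will
do if there is no such pattern). This proves (a). A subtree with $j$ leaves of
$d$ has at most $2j$ marked nodes, and summing over $d$ proves (b).
\end{proof}

\section{External Memory Structures}\label{sec:em}

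This section proves the following theorem of Shah et al.

\begin{theorem}\label{thm:main}
For every $1\le h\le\log^* n$, top-$k$ (unsorted) document retrieval can be
solved with $O(nh)$ words and $O(p/B+\log_B n+\log^{(h)}n+k/B)$ I/Os per query.
\end{theorem}

\begin{corollary}
With $O(n\log^* n)$ words, a query takes $O(p/B+\log_B n+k/B)$ I/Os.
\end{corollary}

By Section~\ref{sec:prelim}, it suffices to answer top-$k$ stabbing queries in
GST. Section~\ref{sec:heavy} does so with a logarithmic factor in space, caused
by copying links from one heavy path to the next. Sections~\ref{sec:pages}
and~\ref{sec:few} avoid this factor when the tree has few leaves.
Section~\ref{sec:bands} cuts GST into such trees.

Throughout, $R$ is a connected part of GST, viewed as a rooted tree with $|R|$
nodes and $\ell$ leaves of its own. It carries $N$ links, where $N$ is
polynomial in $n$. We write $\ell(v)$ for the number of leaves of $R$ in the
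subtree of $v$.

\subsection{Breaking Links Along Heavy Paths}\label{sec:heavy}

\begin{lemma}\label{lem:heavy}
The links of $R$ have a fast index that takes
\begin{enumerate}
\item[(a)] $O(B+|R|+N\log 2\ell)$ words in general, and
\item[(b)] $O(B+|R|+N+c\,\ell\log\ell)$ words if every node $v$ stabs at most
$c\,\ell(v)$ links.
\end{enumerate}
\end{lemma}

\begin{proof}
At each internal node, choose one child $v$ with the largest $\ell(v)$ and call
the other children \emph{light}. The parent of a light node has at least twice
as many leaves, so a leaf-to-root path has at most $\log\ell$ light nodes.
Cutting the edge above every light node splits $R$ into paths and the links into
pieces. There are at most $N(1+\log\ell)$ pieces. In case (b) there are at most
$N+\sum_{v\text{ light}}c\,\ell(v)\le N+c\,\ell\log\ell$.

Sweep the paths one after another, each from bottom to top, and keep the pieces
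that contain the present node in a persistent B-tree ordered by score. Each
piece is inserted once and deleted once. Every node records its version, and a
query lists the $k$ largest elements of that version.
\end{proof}

\subsection{Dividing a Sorted List Into Pages}\label{sec:pages}

\begin{lemma}\label{lem:pages}
Let $b\ge1$ be an integer, and consider $U$ insertions and deletions on an
initially empty set of scores. There are at most $1+4U/b$ \emph{pages}, each
having a fixed score interval and being \emph{current} for one period of time,
such that:
\begin{enumerate}
\item[(i)] the intervals of the current pages always partition
$(-\infty,\infty]$;
\item[(ii)] whenever several pages are current, each has at least $b$ elements
of the set in its interval;
\item[(iii)] at most $5b$ elements ever lie in the interval of a page while it
is current.
\end{enumerate}
\end{lemma}

\begin{proof}
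Start with one page. We ensure that each page is created with fewer than $4b$
elements, and with at least $2b$ unless it is the only current page. When a page
has received $b$ updates, retire it together with one neighboring page, if it
has a neighbor. Their joint interval holds $t<10b$ elements, and $t\ge2b$ if
there was a neighbor. If $t<2b$, make this interval a single new page. Otherwise
cut it into $\lfloor t/2b\rfloor\le4$ new pages, each with at least $2b$ and
fewer than $4b$ elements.

A page receives at most $b$ updates, and a page created alone stays alone until
it retires. This gives (ii) and (iii), and (i) is clear. Each rebuilding is
charged to $b$ updates of its own, so there are at most $U/b$ rebuildings.
\end{proof}

\subsection{A Structure for Trees With Few Leaves}\label{sec:few}

\begin{lemma}\label{lem:few}
For every integer $b$ with $B\le b\le n$, top-$k$ stabbing queries in $R$ can be
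answered in $O(\log_B n+(b+k)/B)$ I/Os using
\[
O\bigl(|R|+N+(N/b+b\ell)\log 2\ell\bigr)\text{ words.}
\]
\end{lemma}

\begin{proof}
Assign each link to an arbitrary leaf of $R$ in the subtree of its origin. The
links assigned to a leaf $z$ form a \emph{group}, and they all lie on the path
from $z$ to the root. Sweep this path upward, maintaining the links of the group
stabbed by the present node, and apply Lemma~\ref{lem:pages} to this sequence of
updates. The nodes at which a page is current form an upward path; discard the
page if there are none. With each page, store consecutively the at most $5b$
links that ever lie in it. Over all groups there are $O(N/b+\ell)$ pages, and
they take $O(N+b\ell)$ words.

At a node $u$, the current pages come from the $\ell(u)$ groups whose leaves are
below $u$. Every link stabbed by $u$ lies in exactly one of these pages. Call a
page a \emph{top page} if its interval contains $\infty$. We define two new
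families of links and index each by Lemma~\ref{lem:heavy}.

\begin{itemize}
\item \emph{Heads.} For each top page and each link stored in it, take the part
of the link on which the page is current, if nonempty, with the same score and
data. The heads stabbed by $u$ are copies of the links that $u$ stabs in its
current top pages. There are $O(N+b\ell)$ heads, and $u$ stabs at most
$5b\,\ell(u)$ of them. By Lemma~\ref{lem:heavy}(b), their index takes
$O(|R|+N+b\ell\log2\ell)$ words.

\item \emph{Portals.} For each other page, take the path on which it is current.
Its score is the upper end of the page's interval, and its data is the page's
address. By Lemma~\ref{lem:heavy}(a), the index for the portals takes
$O(B+|R|+(N/b+\ell)\log2\ell)$ words.
\end{itemize}
These sizes add up to the claimed space.

To answer a query at $u$, retrieve the top $k$ heads and the top
$\lceil k/b\rceil$ portals stabbed by $u$. Read the pages of these portals and
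keep the links that $u$ stabs. Together with the heads, this gives $O(k+b)$
distinct links, from which we select the best $k$. Each page is read in $O(b/B)$
I/Os, so the total is $O(\log_B n+(b+k)/B)$.

For correctness, let $x$ be a link stabbed by $u$ that was not retrieved. We
show that $u$ stabs $k$ better links. If $x$ lies in a current top page, the $k$
retrieved heads are better. Otherwise the portal of its current page was passed
over. So we retrieved $\lceil k/b\rceil$ portals, each with score at least that
of $x$. For each of them, consider the current page immediately above its page
in the same group. By Lemma~\ref{lem:pages}(ii), that page holds at least $b$
links stabbed by $u$, and all of them are better than $x$. Different portals
give different pages, so we have found at least $b\lceil k/b\rceil\ge k$ better
links.
\end{proof}

\subsection{Bootstrapping on Subtree Size}\label{sec:bands}

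\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the links of Lemma~\ref{lem:links}, and define
\[
s_0=n/B,\qquad s_i=\max\{1,\log s_{i-1}\},\qquad g_i=Bs_i^2 .
\]
The sequence $g_i$ is nonincreasing and $g_0\ge n$. For $1\le i\le h+1$, let
\emph{band} $i$ consist of the nodes $u$ with $g_i<\size(u)\le g_{i-1}$. Nodes
in no band are \emph{small}.

\paragraph{Nodes in a band.}
Let $R$ be a connected component of band $i$, let $r$ be its root, and put
$\sigma=\size(r)$. Restrict the links to $R$. Every link that meets $R$
originates in the subtree of $r$, so $|R|+N=O(\sigma)$. The leaves of $R$ have
disjoint subtrees in GST, each of size greater than $g_i$. Hence
\[
\ell\le\frac{\sigma}{Bs_i^2}
\qquad\text{and}\qquad
\ell\le\frac{g_{i-1}}{g_i}\le s_{i-1}^2\le4^{s_i}.
\]
Apply Lemma~\ref{lem:few} with $b=\max\{B,\lceil s_i\rceil\}$. Since
$s_i\le b\le2Bs_i$ and $\log2\ell\le3s_i$, the space is
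\[
O\Bigl(\sigma+\Bigl(\frac{\sigma}{s_i}+Bs_i\cdot\frac{\sigma}{Bs_i^2}\Bigr)s_i\Bigr)
=O(\sigma).
\]
Sizes are monotone along upward paths, so the roots of different components of
one band have disjoint subtrees. Each band therefore takes $O(n)$ words, and all
bands take $O(nh)$. A query is sent to the one component that contains its node.
As $b/B=O(1+(\log n)/B)=O(\log_B n)$, it costs $O(\log_B n+k/B)$ I/Os.

\paragraph{Small nodes.}
Store all $O(n)$ links in one array, sorted by the pre-order number of their
origins. Each node $u$ records the range of links that originate in its subtree.
If $u$ is small, this range has at most $2g_{h+1}$ entries. Scan it, keep the
links stabbed by $u$, and select the best $k$. The number of I/Os is
\[
O(1+g_{h+1}/B)=O(s_{h+1}^2)=O(s_h)=O(1+\log^{(h)}n).
\]
Adding the $O(p/B+\log_B n)$ I/Os for finding the locus proves the theorem.
\end{proof}

\section{Structures Below the $\log^*$ Bound}\label{sec:beyond}

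The heads in Lemma~\ref{lem:few} are themselves links, so the construction can
be applied to them again. For integers $x\ge1$, let
$\lambda_1(x)=\lceil\log x\rceil$, and let $\lambda_{t+1}(x)$ be the number of
applications of $\lambda_t$ that bring $x$ to $1$. By induction, $\lambda_t$ is
nondecreasing, $\lambda_t(1)=0$, and $1\le\lambda_t(x)<x$ for $x\ge2$. Thus
$\lambda_2=\log^*$, and $\lambda_3,\lambda_4,\dots$ are the next levels of the
inverse Ackermann hierarchy.

\begin{theorem}\label{thm:beyond}
Fix an integer $t\ge1$ and let $\lambda=1+\lambda_t(\lceil n/B\rceil)$. For
every $s\ge1$, top-$k$ (unsorted) document retrieval can be solved with
$O(n+n\lambda/s)$ words and $O(p/B+\log_B n+s+k/B)$ I/Os per query.
\end{theorem}

Taking $s=1$ gives optimal queries, and taking $s=\lambda$ gives linear space.
For $t=2$ these are the two bounds of~\cite{SSTV23} quoted earlier, and for
$t\ge3$ they are better. The hidden constants in this section depend on $t$.

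\begin{lemma}\label{lem:iterate}
If $B\ge\log n$, then for every fixed $t$ the links of $R$ have a fast index of
$O\bigl(|R|+N+B\ell(1+\lambda_t(\ell))\bigr)$ words.
\end{lemma}

\begin{proof}
Note that $\log2\ell=O(B)$. The case $t=1$ is Lemma~\ref{lem:few} with $b=B$.
To pass from $t$ to $t+1$, use the same structure, whose pages and portals take
$O(|R|+N+B\ell)$ words, and index the heads as follows.

Let $q=\lambda_{t+1}(\ell)$, $x_0=\ell$ and $x_i=\lambda_t(x_{i-1})$, so that
$x_q=1$ and $x_{q+1}=0$. For $1\le i\le q+1$, let band $i$ consist of the nodes
$v$ of $R$ with $x_i<\ell(v)\le x_{i-1}$. Restrict the heads to each component
of each band, and index them there by the induction hypothesis. A query for
heads goes to a single component, so this index is fast.

Consider a component of band $i$ with root $r$ and with $\ell'$ leaves. Each of
these leaves $v$ has $\ell(v)\ge1+x_i$. Also $\ell'\le x_{i-1}$, so
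$\lambda_t(\ell')\le x_i$. Hence $\ell'(1+\lambda_t(\ell'))\le\ell(r)$, and the
component takes $O(B\ell(r))$ words plus $O(1)$ per node and per piece of a
head. There are $O(N+B\ell)$ heads. They are cut only above the roots $r$ of
components, and at most $5B\ell(r)$ are cut above $r$. Finally, the values
$\ell(r)$ sum to at most $\ell$ in each band. The total is
$O(|R|+N+B\ell(q+1))$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
If $B<\log n$, then $\log\log n=O(\log_B n)$, and Theorem~\ref{thm:main} with
$h=2$ already gives linear space and optimal queries. Otherwise, let $R$ consist
of the nodes of GST of size greater than $Bs$. If nonempty, it is a tree with at
most $n/(Bs)$ leaves, and Lemma~\ref{lem:iterate} gives it a fast index of
$O(n+n\lambda/s)$ words. Queries at the other nodes take $O(s)$ I/Os by the scan
of Section~\ref{sec:bands}.
\end{proof}

\section{Conclusions}

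The known trade-off for top-$k$ document retrieval on disk follows from
persistent B-trees on heavy paths, once only the top page of each group is
copied between paths. The same step, repeated, shows that the $\log^*$ factor is
not inherent. We do not know whether linear space and optimal query cost can be
achieved together for all $B$.

\end{document}
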